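\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\lra}{\longrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of homological stability]{A short proof of homological
stability for moduli spaces of high dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
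We give a short proof of the theorem of Galatius and Randal-Williams that
moduli spaces of simply-connected manifolds of dimension $2n\geq 6$ are
homologically stable under connected sum with $S^n\times S^n$. The proof works
directly with embedded spheres, and its main ingredients are the Whitney trick,
division with remainder, and barycentric subdivision. It covers tangential
structures and abelian coefficients, and slightly improves the stable range.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Harer \cite{Harer} showed that the homology of the mapping class group of an
oriented surface is independent of the genus, in a range of degrees which grows
with the genus. Galatius and Randal-Williams \cite{GRW} proved the
corresponding statement for simply-connected manifolds of dimension $2n\geq6$,
with $S^n\times S^n$ in the role of the torus. In this paper we give a short
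and self-contained proof of their theorem.

\begin{definition}
Let $W$ be a compact connected smooth $2n$-manifold with non-empty boundary.
Its \emph{moduli space} is $\MM(W)=B\Diff_\partial(W)$, where
$\Diff_\partial(W)$ is the group of diffeomorphisms equal to the identity near
$\partial W$. Its \emph{genus} $g(W)$ is the largest $g$ for which
$W_{g,1}=D^{2n}\# g(S^n\times S^n)$ embeds in $W$.
\end{definition}

Let $S$ be the connected sum of $\partial W\times[0,1]$ with $S^n\times S^n$,
formed in any one component. Extending diffeomorphisms by the identity gives a
map $s\colon\MM(W)\to\MM(W\cup S)$.

\begin{theorem}\label{thm:main}
If $W$ is simply-connected and $2n\geq6$, then
\[
  s_*\colon H_k(\MM(W))\lra H_k(\MM(W\cup S))
\]
is an epimorphism for $2k\leq g(W)$ and an isomorphism for $2k\leq g(W)-2$.
\end{theorem}

This contains \cite[Theorem 1.2]{GRW}, where the two ranges are
$2k\leq g(W)-1$ and $2k\leq g(W)-3$.

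As in \cite{GRW}, we resolve the moduli space by spaces of manifolds which
contain disjoint tethered copies of $W_{1,1}$. The main task is to show that
this resolution is exact in a range. In \cite{GRW} this takes three steps. An
algebraic complex, built from the quadratic module of immersed framed spheres,
is shown to be highly connected. Nullhomotopies are then lifted to a discrete
complex of embeddings, using a theorem on Cohen--Macaulay complexes. Finally
the discrete complex is compared with the topologised one, using Serre
microfibrations. We replace all three steps by two arguments with chains.

The first (Theorem~\ref{thm:acyclic}) is an induction on the embeddings
themselves. A cycle involves only finitely many copies of $W_{1,1}$, so we may
choose a dual pair of spheres $e,f$ in general position with respect to all of
them. We push the cycle off $e$, then off $f$, and cone it off. The only
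algebra needed is Lemma~\ref{lem:algebra}. There is no algebraic complex, and
so there is nothing to lift.

The second (Proposition~\ref{prop:exact}) applies the first with continuous
\emph{families} of embeddings as the vertices. A bounding chain found at one
parameter value still works at nearby values, and barycentric subdivision does
the rest. Thus no comparison of two topologies is required.

\subsection{Tangential structures and abelian coefficients}

The same method proves the more general form of the theorem. Let
$\theta\colon B\to BO(2n)$ be a fibration with $B$ path-connected, and let
$\gamma_{2n}$ be the universal bundle. A \emph{$\theta$-structure} on $W$ is a
bundle map $\ell_W\colon TW\to\theta^*\gamma_{2n}$. The group
$\Diff_\partial(W)$ acts on the space of $\theta$-structures which agree with
$\ell_W$ over $\partial W$, and $\MM^\theta(W,\ell_W)$ denotes the path
component of $\ell_W$ in the Borel construction.

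\begin{definition}\label{def:admissible}
An embedded $n$-sphere in a manifold with $\theta$-structure is
\emph{$\theta$-flat} if it has a neighbourhood which embeds in $\R^{2n}$ in
such a way that the $\theta$-structure extends over $\R^{2n}$. A
$\theta$-structure on $W_{1,1}$ is \emph{admissible} if there are two
$\theta$-flat spheres meeting transversely in a single point, and one on $S$ is
admissible if it is so on the summand $W_{1,1}\subset S$. The
\emph{$\theta$-genus} $g^\theta(W,\ell_W)$ is the largest number of disjoint
admissible copies of $W_{1,1}$ in $W$.
\end{definition}

A structure which is admissible in the sense of \cite[Definition 1.3]{GRW} is
admissible in this sense. One calls $\theta$ \emph{spherical} if $S^{2n}$ has a
$\theta$-structure, and a local coefficient system \emph{abelian} if
nullhomologous loops act trivially on it.

\begin{theorem}\label{thm:theta}
Let $W$ be simply-connected of dimension $2n\geq6$, let $\ell_W$ be a
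$\theta$-structure on $W$, and put $g=g^\theta(W,\ell_W)$. Let $\ell_S$ be an
admissible $\theta$-structure on $S$ which agrees with $\ell_W$ over
$\partial W$, and let $\cL$ be an abelian coefficient system on
$\MM^\theta(W\cup S,\ell_W\cup\ell_S)$. Then
\[
  s_*\colon H_k(\MM^\theta(W,\ell_W);s^*\cL)\lra
  H_k(\MM^\theta(W\cup S,\ell_W\cup\ell_S);\cL)
\]
is
\begin{enumerate}[(i)]
\item an epimorphism for $3k\leq g-1$ and an isomorphism for $3k\leq g-3$;
\item an epimorphism for $2k\leq g$ and an isomorphism for $2k\leq g-2$, if
  $\theta$ is spherical and $\cL$ is constant.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.4]{GRW}. It is proved in
Section~\ref{sec:theta}, which is not needed for Theorem~\ref{thm:main}.

\subsection{Relation to earlier work}

The later treatments known to us retain the three steps described above.
Friedrich \cite{Friedrich} and Lobo Fernandes and Nadig \cite{LN} follow them
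to deal with non-trivial fundamental groups and with odd-dimensional triads.
Sierra \cite{Sierra} carries them out for different complexes, and in several
cases obtains better slopes for the manifolds $W_{g,1}$ with $n$ odd. The
general theorem of Krannich \cite{Krannich} replaces the concluding spectral
sequence argument, but takes the connectivity proved in \cite{GRW} as its
input.

We use no result from these papers, but we owe several ideas to them. The
resolution is that of \cite{GRW}, and Lemmas~\ref{lem:gluing}
and~\ref{lem:spherical} correspond to Lemmas 6.11 and 7.9 there.
Lemma~\ref{lem:algebra}(i) is a version of \cite[Corollary 4.2]{GRW}, and its
proof is a classical Euclidean reduction (compare \cite{Wall}).
Lemma~\ref{lem:algebra}(ii), and the plan of treating first $e$ and then $f$,
come from the algebraic argument for \cite[Theorem 3.2]{GRW}, which generalises
a theorem of Charney \cite{Charney}. Removing bad vertices by means of their
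links is a standard technique (see \cite{HV}). Comparing face maps by moving
summands around a configuration space is the point of view of \cite{Krannich},
and the use of a commutator in Lemma~\ref{lem:cycle} follows
\cite[Lemma 7.11]{GRW}. The spectral sequence argument goes back to Quillen.

\section{Techniques}\label{sec:techniques}

Throughout, $n\geq3$ and $M$ is a compact simply-connected $2n$-manifold with
non-empty boundary, oriented arbitrarily. By a \emph{sphere} we mean an
oriented $n$-sphere embedded in the interior of $M$. We use the same letter for
its class in $H_n(M;\Z)$, and write $x\cdot y$ for the intersection number.
Disjoint spheres count as transverse.

\begin{lemma}\label{lem:whitney}
Let $a_1,\dots,a_r$ be pairwise transverse spheres. Every sphere $a$ is
isotopic to one which meets each $a_j$ transversely in exactly $|a\cdot a_j|$
points.
\end{lemma}

\begin{proof}
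Make $a$ transverse to each $a_j$ and disjoint from the finite sets
$a_i\cap a_j$, $i\neq j$. The Whitney trick \cite[Theorem 6.6]{Milnor} cancels
two points of $a\cap a_j$ of opposite sign by an isotopy of $a$. This isotopy
is supported near an embedded $2$-disc, bounded by an arc in $a$ and an arc in
$a_j$. The arcs may be chosen to avoid all other intersection points, and since
$n+2<2n$ the disc may be chosen to avoid the other $a_i$. So no new
intersections appear, and we may repeat.
\end{proof}

Call a sphere \emph{flat} if its normal bundle is trivial, and call a class in
$H_n(M;\Z)$ flat if it is represented by a flat sphere. A flat class $y$ has
$y\cdot y=0$.

\begin{lemma}\label{lem:sum}
If $x$ and $y$ are flat and $x\cdot y=0$, then $x+ky$ is flat for all $k\in\Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:whitney} we may represent $x$ and $\pm y$ by disjoint flat
spheres. Joining these by a thin tube gives a flat sphere in the class
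$x\pm y$. Since $(x\pm y)\cdot y=0$, we may iterate.
\end{proof}

\section{Algebra}\label{sec:algebra}

\begin{definition}
A \emph{hyperbolic system} of rank $r$ consists of flat classes
$e_1,f_1,\dots,e_r,f_r$ such that $e_i\cdot f_i=\pm1$ and classes with
different indices are orthogonal. For $A\subset H_n(M;\Z)$, let $w(A)$ be the
largest rank of a hyperbolic system orthogonal to $A$. We write $w(M)$ for
$w(\emptyset)$.
\end{definition}

The members of a hyperbolic system are linearly independent, so these numbers
are finite. Clearly $g(M)\leq w(M)$.

\begin{lemma}\label{lem:algebra}
Let $A\subset H_n(M;\Z)$.
\begin{enumerate}[(i)]
\item For any class $x$ we have $w(A\cup\{x\})\geq w(A)-1$.
\item If $e$ is flat and orthogonal to $A$, and $e\cdot f=\pm1$, then
  $w(A\cup\{e,f\})=w(A\cup\{e\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the hyperbolic systems of rank $r=w(A)$ orthogonal to $A$. If they
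are all orthogonal to $x$ there is nothing to prove. Otherwise let $m$ be the
least positive value of $|x\cdot y|$, where $y$ ranges over the members of all
these systems. After reordering, we have a system with $|x\cdot e_1|=m$. For
$i\geq2$ and $k\in\Z$, the substitution
\[
  e_i\longmapsto e_i+ke_1,\qquad
  f_1\longmapsto f_1-k(e_1\cdot f_1)(e_i\cdot f_i)f_i
\]
preserves all intersection numbers within the system. By Lemma~\ref{lem:sum} it
therefore produces another such system. A suitable $k$ makes
$|x\cdot e_i|<m$, and hence $x\cdot e_i=0$. Exchanging the roles of $e_i$ and
$f_i$, we can likewise make $x\cdot f_i=0$. Each move changes only $f_1$ and
the class being treated. Doing this for all $i\geq2$ leaves
$e_2,f_2,\dots,e_r,f_r$ orthogonal to $x$.

(ii) Given a system orthogonal to $A\cup\{e\}$, replace each member $y$ by
$y-(y\cdot f)(e\cdot f)e$. The new classes are flat by Lemma~\ref{lem:sum}.
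They have the same intersection numbers with each other as before, and they are
orthogonal to $A\cup\{e,f\}$. The other inequality is trivial.
\end{proof}

Applying both parts to one pair at a time gives the following.

\begin{corollary}\label{cor:cancel}
If $A'$ is a hyperbolic system of rank $r$ orthogonal to $A$, then
$w(A\cup A')\geq w(A)-r$.\qed
\end{corollary}

\section{Topology}\label{sec:topology}

Let $H$ be the interior connected sum of $D^{2n-1}\times[0,1]$ with
$S^n\times S^n$. Its \emph{foot} is $D^{2n-1}\times\{1\}$. Its \emph{core} $C$
is the union of the foot, the two spheres $S^n\times\{*\}$ and
$\{*\}\times S^n$, and an arc joining these spheres to the centre of the foot.
Thus $H$ is a regular neighbourhood of $C$.

Write $P=\partial M$, fix a chart $\R^{2n-1}\subset P$, and let
$u=(1,0,\dots,0)$. As usual, boundaries are collared, and embeddings and
diffeomorphisms are products near the boundary, uniformly so in compact
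families.

\begin{definition}
A \emph{handle} in $M$ is an embedding $\phi\colon H\to M$ which maps the foot
by a translation onto a disc $t(\phi)u+D^{2n-1}\subset P$, with
$t(\phi)\in\R$, and maps the rest of $H$ into the interior. Its core is
$\phi(C)$.

An \emph{obstacle} $\Sigma$ is a finite collection of pairwise transverse
spheres, together with finitely many embedded arcs in $M$ and finitely many
closed discs in the chart. We write $w(\Sigma)$ for $w(A)$, where $A$ is the
set of classes of the spheres of $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:find}\mbox{}
\begin{enumerate}[(i)]
\item If $w(\Sigma)\geq1$, there are flat spheres $e,f$ which miss $\Sigma$ and
  meet each other transversely in one point.
\item Let $e,f$ be flat spheres meeting transversely in one point. Let
  $\Sigma'$ be a finite union of spheres (not necessarily transverse), arcs and
  discs in the chart, disjoint from $e\cup f$. Then there is a handle with
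  spheres $e$ and $f$ whose core misses $\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Represent a hyperbolic system of rank one orthogonal to $\Sigma$ by flat
spheres $e,f$. Apply Lemma~\ref{lem:whitney} first to $e$ and the spheres of
$\Sigma$, and then to $f$ and these spheres together with $e$. A small
perturbation makes $e$ and $f$ miss the arcs.

(ii) A neighbourhood of $e\cup f$ is the plumbing of two copies of
$S^n\times D^n$, that is, a copy of $W_{1,1}$. Choose $t$ so large that
$tu+D^{2n-1}$ misses $\Sigma'$, and join this disc to $e\cup f$ by an arc. By
general position the arc may be chosen to miss $\Sigma'$. Thickening it gives
the handle, after reflecting $W_{1,1}$ if its orientation does not match that
of the foot.
\end{proof}

For use in the next section, we allow a handle to be listed many times.

\begin{definition}\label{def:complex}
Let $\cV$ be a set with a surjection onto the set of handles in $M$, so that
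each element of $\cV$ has a core. Let $K(\Sigma)$ be the simplicial complex
whose vertices are the elements of $\cV$ with core disjoint from $\Sigma$, and
whose simplices are the finite sets of vertices with pairwise disjoint cores.
\end{definition}

\begin{theorem}\label{thm:acyclic}
If $i\geq-1$ and $2i+3\leq w(\Sigma)$, then $\widetilde H_i(K(\Sigma);\Z)=0$.
\end{theorem}

\begin{proof}
We use induction on $i$, for all obstacles at once. Let $z$ be a reduced
$i$-cycle of $K(\Sigma)$. Choose $e$ and $f$ as in Lemma~\ref{lem:find}(i), and
put
\[
  \Sigma_0=\Sigma,\qquad \Sigma_1=\Sigma\cup e,\qquad
  \Sigma_2=\Sigma\cup e\cup f.
\]
For $j=1$ and then $j=2$ we shall replace $z$, which lies in $K(\Sigma_{j-1})$,
by a homologous cycle in $K(\Sigma_j)$. This suffices, because
Lemma~\ref{lem:find}(ii) then gives a vertex of $K(\Sigma)$ whose core misses
the cores of all vertices of $z$, and $z$ bounds the cone on this vertex. When
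$i=-1$ the cycle has no vertices, and only this last step is needed.

First perturb the sphere being added ($e$ if $j=1$, and $f$ if $j=2$) so that
it is transverse to the spheres of the finitely many vertices of $z$. Call a
vertex of $z$ \emph{bad} if it is not in $K(\Sigma_j)$. If $\sigma$ is a
$p$-simplex of bad vertices, with $p\geq0$, then adding its cores to $\Sigma_j$
gives an obstacle $\Sigma_j\cup\sigma$. We have
\begin{equation}\label{eq:estimate}
  w(\Sigma_j\cup\sigma)=w(\Sigma\cup\sigma\cup e)\geq w(\Sigma)-(p+1)-1
  \geq 2(i-p-1)+3.
\end{equation}
The equality is trivial for $j=1$. For $j=2$ it is Lemma~\ref{lem:algebra}(ii),
since $e$ then misses $\Sigma\cup\sigma$. The first inequality follows from
Corollary~\ref{cor:cancel} and Lemma~\ref{lem:algebra}(i), and the second from
$w(\Sigma)\geq2i+3$ and $p\geq0$.

Separate the bad vertices of each simplex of $z$ from the others, to write
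\[
  z=z'+\sum_\sigma\sigma*z_\sigma .
\]
Here $z'$ is a chain of $K(\Sigma_j)$, the sum is over simplices $\sigma$ of
bad vertices, and $z_\sigma$ is a reduced chain of $K(\Sigma_j\cup\sigma)$.
Choose $\sigma$ of the largest dimension $p$ for which $z_\sigma\neq0$. Then
$z_\sigma$ is a cycle, of degree $i-p-1$. By \eqref{eq:estimate} and the
inductive hypothesis, $z_\sigma=\partial y$ for a chain $y$ of
$K(\Sigma_j\cup\sigma)$. Adding $\pm\partial(\sigma*y)$ to $z$ removes the term
$\sigma*z_\sigma$. It alters only $z'$ and the terms belonging to proper faces
of $\sigma$, and it introduces no new bad vertex. After finitely many such
steps no bad vertex is left.
\end{proof}

\section{Resolutions of moduli spaces}\label{sec:resolutions}

\subsection{A semisimplicial resolution}

Let $K_p(M)$ be the space, in the $C^\infty$-topology, of tuples
$(\phi_0,\dots,\phi_p)$ of handles with pairwise disjoint cores and with
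$t(\phi_0)<\dots<t(\phi_p)$. Let $K_{-1}(M)$ be a point. With
$G=\Diff_\partial(M)$, the spaces
\[
  X_p(M)=EG\times_G K_p(M),\qquad p\geq-1,
\]
form an augmented semisimplicial space in which $d_i$ forgets $\phi_i$. A map
to $X_{-1}(M)=\MM(M)$ classifies a bundle with fibre $M$ and trivialised
boundary. A lift of the map to $X_p(M)$ is a continuous choice of such a tuple
in each fibre.

\begin{proposition}\label{prop:exact}
The total complex of the double complex of singular chains $C_q(X_p(M))$, with
$p\geq-1$ and $q\geq0$, has no homology in degrees $m$ with $2m+3\leq w(M)$.
\end{proposition}

\begin{proof}
Write $d=\sum(-1)^id_i$. Let $z$ be a cycle of total degree $m$, and let
$z_{p,q}$ be its non-zero component with the largest $q$. Then $p\leq m$ and
$dz_{p,q}=0$. It is enough to find a homologous cycle all of whose components
have singular degree less than $q$, for we may then repeat.

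Write $z_{p,q}=\sum_a z_a$, where $z_a$ collects the terms lying over the
singular simplex $a\colon\Delta^q\to X_{-1}(M)$. Each $z_a$ satisfies
$dz_a=0$. Fix $a$ and trivialise the bundle it classifies, so that lifts of $a$
to $X_p(M)$ become maps $\Delta^q\to K_p(M)$. Let $\cV$ be the set of all
continuous maps $\Delta^q\to K_0(M)$. For each $x\in\Delta^q$, evaluation at
$x$ is a surjection from $\cV$ onto the set of handles. Let $K_x$ be the
resulting complex $K(\emptyset)$ of Definition~\ref{def:complex}, with each
simplex oriented by the order of its feet.

Now $z_a$ is a reduced $p$-cycle of $K_x$, so by Theorem~\ref{thm:acyclic} it
bounds a chain $y_x$. Each of the finitely many simplices of $y_x$ consists of
families of handles whose cores are disjoint at $x$. They remain disjoint, and
in the same order, on an open neighbourhood $U_x$ of $x$. Hence for every
affine map $b\colon\Delta^q\to\Delta^q$ with image in $U_x$ we have
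\[
  y_x\circ b\in C_q(X_{p+1}(M)),\qquad d(y_x\circ b)=z_a\circ b.
\]

Barycentric subdivision $\Sd$ is a natural chain map which is naturally chain
homotopic to the identity \cite[proof of Proposition 2.21]{Hatcher}. So it acts
on the double complex, preserving bidegrees, and $\Sd^Nz$ is homologous to $z$.
Take $N$ so large that, for each of the finitely many $a$, every simplex $b$ of
the $N$-fold subdivision of $\Delta^q$ lies in some $U_x$. Then
$\Sd^Nz_{p,q}=\sum_{a,b}\pm z_a\circ b$ equals $dy$ for some
$y\in C_q(X_{p+1}(M))$. Subtracting the total boundary of $y$ from $\Sd^Nz$
gives the required cycle.
\end{proof}

\subsection{The face maps}

For a closed non-empty $(2n-1)$-manifold $P$, let $\MM_g(P)$ be the disjoint
union of the spaces $\MM(M)$, where $M$ runs over the simply-connected
manifolds with boundary $P$ and $w(M)=g$, up to diffeomorphism relative to $P$.
Fix $g\geq0$, and let $X_p$ be the disjoint union of the $X_p(M)$ with
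$w(M)=g+1$. Thus $X_{-1}=\MM_{g+1}(P)$.

Let $T$ be a cobordism from $Q$ to $P$, containing a tuple of handles
$h=(h_0,\dots,h_p)$ with disjoint images and with feet in increasing order on
$P$. Call $(T,h)$ \emph{tight} if $T$ is a regular neighbourhood of
$P\cup\bigcup_j h_j(C)$.

\begin{lemma}\label{lem:gluing}
If $(T,h)$ is tight, then $V\mapsto(V\cup_QT,h)$ defines a weak equivalence
$\MM_{g-p}(Q)\to X_p$.
\end{lemma}

\begin{proof}
Let $\Emb_P(T,M)$ be the space of embeddings which are the identity on $P$. We
first show that the map $\Emb_P(T,M)\to K_p(M)$ given by
$\iota\mapsto\iota\circ h$ is a weak equivalence. The positions of the feet
define a fibration from $K_p(M)$ to a convex subset of $\R^{p+1}$, so we may
replace $K_p(M)$ by the fibre in which the feet are those of $h$. A compact
family in this fibre, together with the collar of $M$, gives a family of
embeddings of some neighbourhood of $P\cup\bigcup h_j(C)$. Now $H$ can be
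shrunk into any neighbourhood of $C$, and $T$ into any neighbourhood of
$P\cup\bigcup h_j(C)$, by isotopies fixed near these subsets. So both spaces
are weakly equivalent to the space of germs of embeddings along
$P\cup\bigcup h_j(C)$.

By the isotopy extension theorem \cite{Cerf}, each $G$-orbit in $\Emb_P(T,M)$
is a union of path components, and $G$ fibres over it. The orbits correspond to
the manifolds $V$ with $V\cup_QT\cong M$ relative to $P$, taken up to
diffeomorphism relative to $Q$. The stabiliser of the corresponding embedding
is equivalent to $\Diff_\partial(V)$. Hence $X_p(M)\simeq\coprod_V\MM(V)$.

It remains to see which $V$ occur. The complement of $P$ and the cores in
$M=V\cup T$ is $V$ with an open collar attached. By general position, $V$ is
therefore simply-connected if and only if $M$ is. The spheres of $h$ can be
added to any hyperbolic system in $V$, so $w(M)\geq w(V)+p+1$. Conversely,
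Corollary~\ref{cor:cancel} gives a hyperbolic system of rank $w(M)-p-1$
orthogonal to the spheres of $h$. By Lemma~\ref{lem:whitney} each of its
members is represented by a flat sphere missing the cores, and hence by one in
$V$. So $w(M)=w(V)+p+1$.
\end{proof}

By a \emph{stabilisation map} of \emph{index} $g$ we mean a map
$\MM_g(Q)\to\MM_{g+1}(P)$ which glues on a cobordism $S$ diffeomorphic to
$(P\times[0,1])\#(S^n\times S^n)$ relative to $P$. If the chart lies in the
component of $P$ where the sum is formed, then $S$ is tight with respect to an
evident handle. By Lemma~\ref{lem:gluing}, the stabilisation map is then
equivalent to $d_0\colon X_0\to X_{-1}$.

To study the other face maps, let $c=(c_0,\dots,c_p)$ be points of $\R^{2n-1}$
at mutual distances greater than $2$. Form $T(c)$ from $P\times[-1,1]$ by
replacing each $(c_j+D^{2n-1})\times[0,1]$ with a copy of $H$. The manifold
$T(c)$ depends only on the set $\{c_0,\dots,c_p\}$, and varies smoothly with
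it. For the \emph{standard configuration} $c_j=3ju$, the copies of $H$ are
handles $h_j$ with feet on $P\times\{1\}$, and $(T(c),h)$ is tight.

\begin{lemma}\label{lem:faces}
Each $d_i\colon X_p\to X_{p-1}$ is weakly equivalent to a stabilisation map of
index $g-p$.
\end{lemma}

\begin{proof}
Let $c$ be standard, and let $T'\subset T(c)$ be a thin regular neighbourhood
of $P\times\{1\}\cup\bigcup_{j\neq i}h_j(H)$. Then $(T',d_ih)$ is tight. Also
$T(c)=S'\cup T'$, where $S'$ is the connected sum of a cylinder with the $i$th
copy of $S^n\times S^n$. Under the equivalences given by $T(c)$ and $T'$, the
map $d_i$ glues on $S'$.
\end{proof}

\begin{lemma}\label{lem:slide}
The maps $d_0,\dots,d_p\colon X_p\to X_{p-1}$ agree on homology.
\end{lemma}

\begin{proof}
Start from the standard configuration and let $0\leq i<p$. Move $c_i$ a
distance $3$ perpendicular to the axis $\R u$. Slide $c_{i+1}$ along the axis
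to $3iu$. Finally translate $c_i$ by $3u$ and return it to the axis, at
$3(i+1)u$. Along this path the copies of $H$ other than the $i$th remain
handles and keep their order. We obtain a path of cobordisms with $p$ handles,
from $(T(c),d_ih)$ to $(T(c),d_{i+1}h)$. Gluing it on shows that $d_i$ and
$d_{i+1}$ become homotopic after composition with the weak equivalence of
Lemma~\ref{lem:gluing}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show by induction on $g$ that every stabilisation map of index $g$ is
surjective on $H_k$ for $2k\leq g$, and bijective for $2k\leq g-2$. Identify
the given map with $d_0\colon X_0\to X_{-1}$. By Proposition~\ref{prop:exact}
there is a spectral sequence with
\begin{equation}\label{eq:ss}
  E^1_{p,q}=H_q(X_p)\quad(p\geq-1),\qquad
  E^\infty_{p,q}=0\quad\text{for }2(p+q)\leq g-2,
\end{equation}
in which $d^r$ has bidegree $(-r,r-1)$ and $d^1=\sum(-1)^i(d_i)_*$. By
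Lemmas~\ref{lem:faces} and~\ref{lem:slide}, the differential $d^1$ leaving
column $p$ is zero for $p$ odd, and is induced by a stabilisation map of index
$g-p$ for $p$ even.

Suppose that $p\geq1$ and $2(p+q)\leq g$. If $p$ is odd then $2q\leq g-p-1$, so
by induction the $d^1$ arriving at $E^1_{p,q}$ is surjective. If $p$ is even
then $2q\leq g-p-2$, so the $d^1$ leaving $E^1_{p,q}$ is injective. In both
cases $E^2_{p,q}=0$.

The groups $E^2_{-1,k}$ and $E^2_{0,k}$ are the cokernel and the kernel of
$H_k(X_0)\to H_k(X_{-1})$. No higher differential leaves them. Those arriving
start in columns $p\geq1$, in total degree $k$ and $k+1$ respectively. Hence
$E^2_{-1,k}=E^\infty_{-1,k}=0$ if $2k\leq g$, and $E^2_{0,k}=E^\infty_{0,k}=0$
if $2k\leq g-2$. This completes the induction.

Finally take $g=w(W)\geq g(W)$. If $g\geq2$, the case $k=0$ shows that the
stabilisation map is a bijection on path components. The map in
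Theorem~\ref{thm:main} is then a direct summand of the one just studied. If
$g\leq1$, the theorem asserts only surjectivity on $H_0$, which is clear.\qed

\section{Tangential structures and abelian coefficient systems}
\label{sec:theta}

Let $F$ be the total space of the frame bundle of $\theta^*\gamma_{2n}$, so
that a $\theta$-structure on a framed manifold is a map to $F$. A sphere is
$\theta$-flat precisely when some neighbourhood of it embeds in $\R^{2n}$ so
that, for the Euclidean framing, this map is nullhomotopic. The condition is
invariant under isotopy of the sphere and homotopy of the structure.

Fix a $\theta$-structure $\ell_P$ over $P$. A homotopy of $\ell_P$ changes
moduli spaces and stabilisation maps only by weak equivalences. We may
therefore assume that on the chart $\ell_P$ is constant, with value $\tau\in F$
say, for the Euclidean framing.

\subsection{$\theta$-structures on spheres and handles}

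Let $\xi_0$ be the framing of $S^n\times D^n$ as the usual tubular
neighbourhood of $S^n\subset\R^{n+1}\subset\R^{2n}$.

\begin{lemma}\label{lem:thetaflat}\mbox{}
\begin{enumerate}[(i)]
\item Joining two disjoint $\theta$-flat spheres in $M$ by a thin tube gives a
  $\theta$-flat sphere.
\item A $\theta$-flat sphere has a tubular neighbourhood $S^n\times D^n$ on
  which the $\theta$-structure is nullhomotopic with respect to $\xi_0$. This
  remains true after reparametrising by an element of $O(n+1)\times O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Embed tubular neighbourhoods of the two spheres in $\R^{2n}$ as in the
definition. After a reflection and a translation, the embeddings preserve
orientation and have disjoint images. They then extend over a thickened arc
containing the tube. The union is homotopy equivalent to $S^n\vee S^n$, and its
map to $F$ is nullhomotopic on both spheres, hence nullhomotopic.

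(ii) Immersions $S^n\to\R^{2n}$, $n\geq2$, are classified up to regular
homotopy by their self-intersection number \cite{Smale}. So the image of our
sphere in $\R^{2n}$ is regularly homotopic to the standard sphere. Carrying the
standard normal framing back along the regular homotopy gives a tubular
neighbourhood whose Euclidean framing is homotopic to $\xi_0$. For the last
sentence, note that each component of $O(n+1)\times O(n)$ has an element which
acts on $S^n\times D^n\subset\R^{2n}$ by a linear isometry of $\R^{2n}$.
\end{proof}

Choose a framing $\xi$ of $H$ which is Euclidean near the foot and the side
$\partial D^{2n-1}\times[0,1]$, and homotopic to $\xi_0$ on the product
neighbourhoods of the two spheres. This is possible because $H$
deformation retracts onto the union of these three pieces and a thickened arc,
and the pieces are attached one at a time along contractible sets.

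Let $\ell$ be a $\theta$-structure on $M$ extending $\ell_P$. A
\emph{$\theta$-handle} is a handle $\phi$ together with a homotopy, relative to
the foot, from $\phi^*\ell\colon H\to F$ to the constant map $\tau$. Call
$\phi$ \emph{standard} if such a homotopy exists. Since
$H/\text{foot}\simeq S^n\vee S^n$, this happens exactly when $\phi^*\ell$ is
nullhomotopic on both spheres. So the spheres of a standard handle are
$\theta$-flat. Conversely, if $e$ and $f$ in Lemma~\ref{lem:find}(ii) are
$\theta$-flat, then plumbing the neighbourhoods given by
Lemma~\ref{lem:thetaflat}(ii) produces a standard handle.

With this remark and Lemma~\ref{lem:thetaflat}(i),
Sections~\ref{sec:techniques}--\ref{sec:topology} hold word for word when
``flat'' is replaced by ``$\theta$-flat'' and ``handle'' by ``standard
handle''. The resulting number $w(M,\ell)$ is at least $g^\theta(M,\ell)$.

\subsection{A semisimplicial resolution}

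Define $X_p(M)$ as the Borel construction of $G$ acting on the space of pairs
consisting of a $\theta$-structure $\ell$ extending $\ell_P$ and a tuple of
$\theta$-handles whose underlying tuple lies in $K_p(M)$. Define $\MM_g$ and
$X_p$ as before, selecting path components by the value of $w(M,\ell)$. We go
through the changes to Section~\ref{sec:resolutions}.

In Proposition~\ref{prop:exact}, a singular simplex $a$ now gives a family of
structures $\ell_x$, $x\in\Delta^q$, and $\cV$ is the set of families of
$\theta$-handles over $\Delta^q$. Evaluation at $x$ maps $\cV$ onto the
standard handles of $(M,\ell_x)$: keep $\phi$ constant, and extend its
nullhomotopy using the straight paths to $x$ in $\Delta^q$. The proof then
applies unchanged. It also applies with coefficients in any local system on
$X_{-1}$, since the coefficients over $a$ are constant and the universal
coefficient theorem may be applied to $K_x$. Thus we have the spectral sequence
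\eqref{eq:ss} with such coefficients.

In Lemma~\ref{lem:gluing}, $T$ now has a $\theta$-structure $\ell_T$ and the
$h_j$ are $\theta$-handles. As $T$ deformation retracts onto
$P\cup\bigcup h_j(H)$, the shrinking argument replaces a tuple of
$\theta$-handles by an embedding $\iota\colon T\to M$ together with a homotopy
from $\iota^*\ell$ to $\ell_T$ relative to $P$. Restriction of
$\theta$-structures along $\iota$ is a fibration. Its homotopy fibre over
$\ell_T$ is therefore equivalent to the space of $\theta$-structures on $V$
extending $\ell_T|_Q$, and the lemma follows as before.

Stabilisation maps now glue on cobordisms $S$ with admissible
$\theta$-structure. Such an $S$ contains a standard handle whose spheres lie in
the summand $W_{1,1}$. The region between the plumbing of these spheres and
$\partial W_{1,1}$ is a simply-connected $h$-cobordism of dimension at least
$6$, and so is a product \cite[Theorem 9.1]{Milnor}. Hence $S$ is tight, and
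every stabilisation map of index $g$ is again equivalent to
$d_0\colon X_0\to X_{-1}$.

Finally, fix a $\theta$-structure $\ell_H\colon H\to F$ which equals $\tau$
near the foot and the side, together with a homotopy to $\tau$ relative to
these. For instance, $\ell_H$ may be constant. Give $T(c)$ the structure which
is $\ell_H$ on each copy of $H$ and is a product in the interval direction
elsewhere. It restricts to $\ell_P$ on $P\times\{1\}$, and to some structure
$\ell^c$ on $P\times\{-1\}$. Lemma~\ref{lem:faces} holds with the same proof,
as $S'$ is admissible. The only step which can fail is Lemma~\ref{lem:slide},
because $\ell^c$ may vary with $c$.

\subsection{Spherical structures}

\begin{lemma}\label{lem:spherical}
If $\theta$ is spherical, then $\ell_H$ may be chosen so that $\ell^c=\ell_P$
for all $c$.
\end{lemma}

\begin{proof}
On $\partial H=S^{2n-1}$, the framing $\xi$ differs from the Euclidean one by a
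class $\alpha\in\pi_{2n-1}(\GL_{2n}(\R))$. It suffices to show that $\alpha$
becomes trivial under the inclusion $\GL_{2n}(\R)\to F$ of the fibre through
$\tau$. For then the constant structure on $H$ can be deformed, relative to the
foot and the side, until it is $\tau$ for the Euclidean framing on
$D^{2n-1}\times\{0\}$ too.

The closed manifold $H\cup D^{2n}=S^n\times S^n$ has a trivialisation of
$T(S^n\times S^n)\oplus\R$. Over $H$ this differs from $\xi\oplus1$ by a map
$H\simeq S^n\vee S^n\to\GL_{2n+1}(\R)$, which extends over $S^n\times S^n$ by
the group multiplication. So $\xi\oplus1$ extends over the added disc. The
stabilised Euclidean framing does too, since $TS^{2n}\oplus\R$ is trivial.
Hence $\alpha$ vanishes in $\pi_{2n-1}(\GL_{2n+1}(\R))$, and so it is a
multiple of the clutching class of $TS^{2n}$. After a reflection and a
homotopy, a $\theta$-structure on $S^{2n}$ equals $\tau$ on one hemisphere. Its
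restriction to the other hemisphere is a nullhomotopy in $F$ of the clutching
class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}(ii)]
With this choice of $\ell_H$, the proof of Lemma~\ref{lem:slide} and the
argument of Section~\ref{sec:proof} apply unchanged.
\end{proof}

\subsection{The general case}

Let $\cL$ be an abelian coefficient system on $X_{-1}$. Its pullbacks to the
$X_p$ are abelian, and we omit them from the notation for homology. If $Y$ is a
path component of $X_{-1}$, then monodromy defines an action of $H_1(Y;\Z)$ on
$\cL|_Y$ by automorphisms of local systems. This group therefore acts on the
homology of every space over $Y$, compatibly with all maps over $Y$.

Let $v_0,v_1,v_2\colon X_2\to X_0$ be the maps which retain a single handle, so
that
\begin{equation}\label{eq:v}
  v_0=d_1d_2=d_1d_1,\qquad v_1=d_0d_2,\qquad v_2=d_0d_1.
\end{equation}

\begin{lemma}\label{lem:cycle}
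Let $Z$ be a path component of $X_2$ lying over $Y$. There is a class
$t\in H_1(Y;\Z)$ such that $v_0=tv_1$ and $v_1=tv_2$ as maps
$H_k(Z)\to H_k(X_0)$.
\end{lemma}

\begin{proof}
The structure $\ell^c$ depends only on the set underlying $c$, and agrees with
$\ell_P$ outside a compact part of the chart. The space of structures with the
latter property is weakly equivalent to $\Omega^{2n-1}F$, whose components have
abelian fundamental groups. A $3$-cycle is a commutator of transpositions. So
there is a loop of unordered configurations, based at the standard
$\{c_0,c_1,c_2\}$, which is a commutator and which carries $c_0$ to $c_1$ and
$c_1$ to $c_2$. The resulting loop of structures $\ell^c$ is nullhomotopic.
Use a nullhomotopy to modify the structures on $P\times[-1,0]\subset T(c)$.
This gives a loop of cobordisms whose $\theta$-structure is fixed on both ends.

By Lemma~\ref{lem:gluing}, gluing on this loop gives a self-homotopy of the map
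$Z\to Y$, up to weak equivalence. Let $t$ be the class of the loop traced out
by any one point. Following the copy of $H$ which starts at $c_0$ lifts this
self-homotopy to a homotopy from $v_0$ to $v_1$. Following the copy which
starts at $c_1$ lifts the same self-homotopy to a homotopy from $v_1$ to $v_2$.
The foot leaves the axis $\R u$ during these homotopies. This is harmless:
since $\R$ and $\R^{2n-1}$ are both contractible, allowing the foot to lie
anywhere in the chart replaces $X_0$ by a weakly equivalent space over
$X_{-1}$. Both homotopies transport the coefficients by $t$, and the two
equations follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}(i)]
We begin with path components, using \eqref{eq:ss} with constant coefficients.
For $g\geq0$ we have $E^2_{-1,0}=0$, so every stabilisation map of index
$g\geq0$ is surjective on $\pi_0$. For $g\geq2$ we have $E^2_{0,0}=0$, so the
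kernel of $H_0(X_0)\to H_0(X_{-1})$ is the image of $d_0-d_1$. Moreover
$d_2\colon H_0(X_2)\to H_0(X_1)$ is then surjective, and
$(d_0-d_1)d_2=v_1-v_0=0$ by Lemma~\ref{lem:cycle}. So stabilisation maps of
index $g\geq2$ are bijective on $\pi_0$.

We now show by induction on $g$ that, for all abelian coefficient systems,
stabilisation maps of index $g$ are surjective on $H_k$ for $3k\leq g-1$ and
bijective for $3k\leq g-3$. The theorem follows from this as at the end of
Section~\ref{sec:proof}, after extending $\cL$ by zero to the other components.

First we claim that
\begin{equation}\label{eq:E2}
  E^2_{p,q}=0\qquad\text{if }p\geq1\text{ and }3q+3\leq g-p.
\end{equation}
By Lemma~\ref{lem:faces} and induction, the face maps
$H_q(X_{p+1})\to H_q(X_p)$ are all surjective, and the face maps
$H_q(X_p)\to H_q(X_{p-1})$ are all injective. The identities
$d_id_{i+1}=d_id_i$ then show that the former are all equal. Given this, the
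identities $d_id_{i+2}=d_{i+1}d_i$ show that the latter are all equal. So if
$p$ is odd the $d^1$ arriving at $E^1_{p,q}$ is surjective, and if $p$ is even
the $d^1$ leaving it is injective. This proves \eqref{eq:E2}.

If $3k\leq g-1$, then \eqref{eq:E2} applies to all $p\geq1$ with $p+q=k$. Hence
$E^2_{-1,k}=E^\infty_{-1,k}=0$, which is the required surjectivity.

If $3k\leq g-3$, then \eqref{eq:E2} applies to all $p\geq2$ with $p+q=k+1$.
Hence $E^2_{0,k}=E^\infty_{0,k}=0$, and it remains to show that $d_0=d_1$ on
$H_k(X_1)$. We may restrict all spaces to one component $Y$ of $X_{-1}$. As
$g\geq3$, the space $X_1$ is then path-connected. Choose a component $Z$ of
$X_2$. The maps $d_1,d_2\colon H_k(Z)\to H_k(X_1)$ are surjective. For $k=0$
this holds because $X_1$ is path-connected. For $k\geq1$ we have $g\geq6$, so
$Z=X_2$, and it holds by induction because $3k\leq(g-2)-1$.

By Lemma~\ref{lem:cycle} and \eqref{eq:v} we have $d_1d_2=td_0d_2$ on $H_k(Z)$,
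and therefore $d_1=td_0$ on $H_k(X_1)$. It follows that
$v_0=d_1d_1=td_0d_1=tv_2$. But Lemma~\ref{lem:cycle} also gives $v_0=t^2v_2$,
so $tv_2=v_2$. As $v_2=d_0d_1$ and $d_1\colon H_k(Z)\to H_k(X_1)$ is
surjective, we conclude that $d_0=td_0=d_1$ on $H_k(X_1)$.
\end{proof}

\end{document}
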